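\documentclass[10pt]{amsart}
\usepackage{amssymb}
\title{Deformation Quantization in Mixed Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{que}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\mcal}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathrm{F}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bi}{\boldsymbol{i}}

\begin{document}

\begin{abstract}
We prove an existence theorem for deformation quantizations of affine
symplectic formal schemes over the Witt vectors, in residue characteristic
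$p>2$. It suffices that the Taylor coefficients of the symplectic form, at a
single point, satisfy congruences of Atkin--Swinnerton-Dyer type. The
congruences determine a formal group, of arbitrary height, and the Planck
constant is a coordinate on this group. The theorem applies to exact,
logarithmic and elliptic forms, and, for $p\geq 5$, to forms induced from any
smooth proper scheme with $h^{2,0}=1$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The starting point of this article is Yekutieli's theorem \cite{Ye}, the
algebraic counterpart of Kontsevich's \cite{Ko1}, that every Poisson structure
on a smooth affine variety over a field containing $\mathbb{R}$ can be
quantized. As is pointed out in \cite[Section 3]{Ye}, the method is confined to
characteristic $0$. Even the Moyal product has $j!$ in the denominator of its
$j$-th term, and over a ring in which $p$ is not invertible the formal Darboux
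theorem is false. We ask which symplectic forms can be quantized without
dividing by $p$.

Let us fix the setting. Throughout, $k$ is an algebraically closed field of
characteristic $p>2$, and $W$ is its ring of Witt vectors, with Frobenius
$\sigma$. Let $X=\opn{Spf} C$ be a smooth affine $p$-adic formal $W$-scheme of
relative dimension $2n$, whose special fiber $X_k$ is connected. Let $\omega$
be a symplectic (i.e.\ closed and nondegenerate) $2$-form on $X$. Its Poisson
bracket is normalized so that $\{\xi,q\}=1$ for $\d\xi\wedge\d q$. A
{\em deformation quantization} of $(X,\omega)$ is an associative
$W[[\hbar]]$-bilinear product $\star$ on $C[[\hbar]]$, with unit $1$, such that
\[ f\star g\equiv fg \bmod \hbar, \qquad
f\star g-g\star f\equiv \hbar\{f,g\} \bmod \hbar^2 \]
for $f,g\in C$. As in the last section of \cite{Ye}, we impose no differential
condition. Reduction modulo $p$ turns $\star$ into a quantization of $X_k$.

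Choose a point $x\in X(W)$ and formal coordinates $y_1,\ldots,y_{2n}$ vanishing
at $x$. Expand
\[ \omega=\sum_{\gamma\in\mathbb{N}^{2n}} y^\gamma\,\omega_\gamma, \qquad
\omega_\gamma\in\bigoplus_{i<j} W\cdot \dlog y_i\wedge\dlog y_j . \]
We let $\sigma$ act on the coefficients of $\omega_\gamma$, and we put
$\omega_\gamma:=0$ if $\gamma\notin\mathbb{N}^{2n}$.

\begin{dfn} \label{dfn:type}
Let $\bb=(b_1,b_2,\ldots)$ be a sequence in $W$. A closed $2$-form $\omega$ is
{\em of type $\bb$} at $x$ if for all $\gamma\neq 0$
\[ \omega_\gamma\equiv\sum_{i\geq 1} p^{i-1} b_i\,
\sigma^i(\omega_{\gamma/p^i}) \mod \gcd(\gamma_1,\ldots,\gamma_{2n}) . \]
\end{dfn}

The definition makes sense in any number of variables, and it is independent
of the coordinates (Proposition \ref{prop:darboux}). For
$\bb=(a_p,-1,0,\ldots)$ it has the shape of the congruences of Atkin and
Swinnerton-Dyer \cite{ASD} for an elliptic curve. Here is our main result.

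\begin{thm} \label{thm:main}
Suppose that $\omega$ is of type $\bb$ at one point of $X$, for some sequence
$\bb$. Then $(X,\omega)$ admits a deformation quantization over $W[[\hbar]]$.
\end{thm}

Since the hypothesis concerns one point, it can be tested on any \'etale chart.
We shall deduce:

\begin{cor} \label{cor:main}
Suppose there is an \'etale morphism $U\to X$, with $U$ nonempty, on which
$\omega$ has one of the following forms.
\begin{enumerate}
\item $\omega=\sum_j \dlog f_j\wedge g_j^*(\eta)$. Here the $f_j$ are units, the
$g_j$ are morphisms from $U$ to a smooth commutative $W$-group scheme of
relative dimension $1$, and $\eta$ generates its invariant differentials.
\item $\omega=\sum_j n_j\, g_j^*(\psi)$. Here $p\geq 5$, $n_j\in\Z_p$, and the
$g_j$ are morphisms from $U$ to a smooth proper $W$-scheme $Y$ with
$\mathrm{H}^0(Y,\Omega^2_Y)=W\psi$.
\end{enumerate}
Then $(X,\omega)$ admits a deformation quantization.
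\end{cor}

In (1) the group can be $\mathbf{G}_a$, $\mathbf{G}_m$ or any elliptic curve,
ordinary or supersingular. Case (2) includes every affine symplectic subscheme
of a power of a K3 surface or of an abelian surface. Observe that the usual
obstruction space of $X$, the module of $3$-vector fields, is nonzero as soon
as $n\geq 2$.

The closest earlier result is due to Bezrukavnikov and Kaledin \cite{BK}; see
also \cite{BV}. They quantize symplectic varieties in characteristic $p$ that
carry a restricted structure, a condition which forces the form to be locally
exact. In our terms exact forms are those of type $\bb=0$. Forms
$\sum\dlog f_j\wedge\dlog g_j$ have type $(1,0,\ldots)$. Their relation to
$q$-deformations is known from cluster varieties \cite{FG}, and from
Kontsevich's discussion of $\mathrm{K}_2$ in \cite{Ko2}. Remark
\ref{rem:height} gives types that belong to neither class.

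The paper is organized as follows. By Honda's theory \cite{Ho} the sequence
$\bb$ defines a formal group law $G$, with logarithm $\ell$. In Section
\ref{sec:darboux} we show that a symplectic form has type $\bb$ exactly when it
can be written in suitable formal coordinates as
\[ \omega_G:=\sum_{i=1}^n \dlog(1+u_i)\wedge\d\ell(t_i) . \]
This form has an evident quantization $M_n$, in which $1+u_i$ translates $t_i$
by $\hbar$ in the group $G$. The heart of the paper is the next result, proved
in Sections \ref{sec:model} and \ref{sec:lift}, and stated more fully as
Theorem \ref{thm:lift}.

\begin{thm}
Over any $p$-torsion-free $W$-algebra, every formal automorphism that fixes the
origin and preserves $\omega_G$ lifts to an automorphism of $M_n$.
\end{thm}

Hamiltonians cannot be exponentiated here. We start instead from automorphisms
involving one variable, add auxiliary variables, and remove them again by an
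algebraic version of stationary phase. This is modeled on the generating
families of H\"ormander \cite{Hr}.

Sections \ref{sec:jets} and \ref{sec:global} contain the globalization. As in
\cite{Fe}, \cite{BK} and \cite{Ye}, we quantize the sheaf of principal parts
fiberwise and take horizontal sections. A flat connection is too weak for this
purpose, so we use Grothendieck's \v{C}ech--Alexander complex \cite{Gr}. The
obstructions vanish by a limit argument along Frobenius, of the kind used by
Ogus \cite{Og}. Corollary \ref{cor:main} is proved in Section \ref{sec:geom}.
The idea of deriving congruences for expansion coefficients from crystalline
cohomology is due to Katz \cite{Kz} and Stienstra \cite{St}.

\section{Formal Groups and Darboux Coordinates} \label{sec:darboux}

The letter $P$ always denotes a commutative $p$-torsion-free $W$-algebra. Forms
on $P[[y]]$ are continuous and relative to $P$. We grade them by degree and by
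multidegree, giving $y_i$ and $\d y_i$ the same weight. In multidegree
$\gamma\neq 0$ the de Rham complex is the exterior algebra on those $\dlog y_i$
for which $\gamma_i>0$, and its differential is multiplication by
$\sum\gamma_i\dlog y_i$. Two facts follow. A closed form of multidegree
$\gamma$ is exact iff it is divisible by $\gcd(\gamma)$. And the module of
closed $1$-forms is
\begin{equation} \label{eqn:closed}
Z^1(P)=\prod_{\gamma\neq 0}P\cdot\epsilon_\gamma, \qquad
\epsilon_\gamma:=\d(y^\gamma)/\gcd(\gamma) .
\end{equation}

Let $\phi$ be the $\sigma$-linear endomorphism of $W[[y]]$ with
$\phi(y_i)=y_i^p$. By the first fact, a closed $2$-form $\omega$ on $W[[y]]$ is
of type $\bb$ iff the form
\[ T(\omega):=\omega-\sum_{i\geq 1}b_i\,p^{-i-1}\phi^i(\omega) \]
is exact. Note that $T(\omega)$ and $\omega$ have the same lowest homogeneous
term.

Define $\ell\in W[1/p][[t]]$, without constant term, by the recursion
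\[ \ell(t)=t+\sum_{i\geq 1}\frac{b_i}{p}\,\ell^{\sigma^i}(t^{p^i}) . \]
Its derivative has coefficients in $W$. According to Honda \cite{Ho} (see also
\cite[Sections 2 and 20]{Ha}), the series
$t+_G t':=\ell^{-1}(\ell(t)+\ell(t'))$ is a formal group law over $W$, and
every one-dimensional commutative formal group law over $W$ is strictly
isomorphic to one obtained in this way.

By a {\em symbol} we mean a form $\dlog f\wedge\d\ell(g)$, where $f-1$ and $g$
belong to the ideal $(y)\subset W[[y]]$.

\begin{prop} \label{prop:darboux}
Let $\omega$ be a closed $2$-form on $W[[y]]$.
\begin{enumerate}
\item It is of type $\bb$ iff it is a $(y)$-adically convergent sum of symbols.
Hence the forms of type $\bb$ are stable under pullback by morphisms that
preserve the origin.
\item If $\omega$ is nondegenerate and of type $\bb$, then $\omega=\omega_G$ in
suitable coordinates $t_i,u_i\in(y)$.
\end{enumerate}
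\end{prop}

\begin{proof}
We first check that a symbol $\psi=\dlog f\wedge\d\ell(g)$ has type $\bb$.
Since $\phi^i(g)\equiv g^{p^i}$ modulo $p$, and $\ell'$ is integral, Taylor's
formula shows that $\phi^i(\ell(g))-\ell^{\sigma^i}(g^{p^i})\in pW[[y]]$.
Therefore
\[ a:=\ell(g)-\sum_i (b_i/p)\,\phi^i(\ell(g))\in W[[y]] . \]
Put $h_i:=p^{-i}\phi^i(\log f)-\log f$. The series
$h_1=p^{-1}\log(\phi(f)/f^p)$ is integral, and
$h_i=\sum_{j<i}p^{-j}\phi^j(h_1)$; so $p^{i-1}h_i$ is integral. Now
\[ T(\psi)=\dlog f\wedge\d a
-\sum_i b_i\,\d(p^{i-1}h_i)\wedge p^{-i}\phi^i(\d\ell(g)) . \]
Each summand is the product of an exact integral form and a closed integral
form. Exactness is tested degree by degree, so $T(\psi)$ is exact, and the same
holds for convergent sums of symbols.

Conversely, the lowest term of a form of type $\bb$ is exact, say
$\sum\d a_i\wedge\d y_i$ with $a_i$ homogeneous. Subtract
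$\sum\dlog(1+a_i)\wedge\d\ell(y_i)$ and iterate. This proves (1).

For (2), begin with linear coordinates in which $\omega$ and $\omega_G$ agree
in degree $2$. Suppose the lowest term of $\omega-\omega_G$ has degree
$d\geq 3$. This difference is of type $\bb$, so its lowest term is exact. Up to
higher terms it thus equals $\sum(\d a_i\wedge\d t_i+\d u_i\wedge\d c_i)$, with
$a_i,c_i$ of degree $d-1$. Replacing $u_i$ by $u_i+a_i$ and $t_i$ by $t_i+c_i$
increases $d$. The process converges.
\end{proof}

\section{The Model Algebra and Generating Functions} \label{sec:model}

Fix $\bb$ and $G$. Consider the skew polynomial ring over
$P[[t_1,\ldots,t_n,\hbar]]$ in commuting variables $s_1,\ldots,s_n$, with
$\hbar$ central and
\[ s_i\,f(t)=f(t_1,\ldots,t_i+_G\hbar,\ldots,t_n)\,s_i . \]
Put $u_i:=s_i-1$. Give $t_i$ and $u_i$ weight $1$, and $\hbar$ weight $2$. If
$f^+$ denotes the translate of $f$ above, then $u_if=f^+u_i+(f^+-f)$, and
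$f^+-f$ has higher order than $f$. So the filtration by weight is
multiplicative. Let $M_n(P)$ be the completion, with filtration $\F^\bullet$.
Its elements are the arbitrary series in the monomials
$t^\alpha u^\beta\hbar^m$, and the $s_i$ are invertible in it. The associated
graded ring is the Weyl algebra over $P[\hbar]$, with
$[u_i,t_j]=\delta_{ij}\hbar$.

From now on $y$ stands for $(t_1,\ldots,t_n,u_1,\ldots,u_n)$. We have
$M_n(P)/(\hbar)=P[[y]]$. The operation $\{a,b\}:=\hbar^{-1}[a,b]$ sends
$\F^i\times\F^j$ into $\F^{i+j-2}$, and it reduces to the Poisson bracket of
$\omega_G$.

Let $\opn{Aut}_n(P)$ be the group of $P[[\hbar]]$-algebra automorphisms $g$ of
$M_n(P)$ with $g(\F^i)=\F^i$ for all $i$. The reduction of $g$ modulo $\hbar$ is
its {\em classical limit}. We describe classical limits as maps on points,
using the coordinates $q_i:=\ell(t_i)$ and $\xi_i:=\log s_i$ over $P[1/p]$.
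These agree with $t_i,u_i$ to first order.

There are two elementary kinds of automorphisms. For
$A\in\opn{GL}_n(\Z)$, acting on the formal group $G^n$, the formulas
$f(t)\mapsto f(At)$ and $s^\lambda\mapsto s^{A^{-1}\lambda}$ respect the
relations. The classical limit is
\begin{equation} \label{eqn:linear}
(q,\xi)\mapsto\bigl(Aq,(A^{\mathrm{t}})^{-1}\xi\bigr) .
\end{equation}
Next, for $f\in 1+tP[[t]]$ we may send $s_1\mapsto f(t_1)s_1$ and fix the other
generators. Its classical limit adds $S_f'(q_1)$ to $\xi_1$, where
$S_f\in P[1/p][[q]]$ is defined by $S_f(0)=0$ and $S_f'(\ell(t))=\log f(t)$.

Call a series $S(q_1,\ldots,q_n)$ {\em admissible} if it is a finite sum of
series $\pm S_f(\lambda\cdot q)$ with $\lambda\in\Z^n$. For admissible $S$ the
map
\begin{equation} \label{eqn:shear}
(q,\xi)\mapsto(q,\xi+\partial_q S)
\end{equation}
is the classical limit of an element of $\opn{Aut}_n(P)$. Indeed, for
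$m\in\Z$ the series $S_f(mq)$ is attached to $f([m]_G\,t)^m$. So we may assume
$\lambda$ is primitive, and then conjugate by (\ref{eqn:linear}).

The following lemma eliminates auxiliary variables. We view $M_n(P)$ inside
$M:=M_{n+N}(P)$, and we write $\tilde u:=(u_{n+1},\ldots,u_{n+N})$.

\begin{lem} \label{lem:reduce}
Let $g\in\opn{Aut}_{n+N}(P)$. Assume that both $(\tilde u,y,g(\tilde u))$ and
$(\tilde u,g(y),g(\tilde u))$ give $P$-bases of $\F^1/\F^2$. Then there is
$\bar g\in\opn{Aut}_n(P)$ such that
\[ g(a)-\bar g(a)\in I:=\sum_j\tilde u_jM+\sum_jM\,g(\tilde u_j) \]
for all $a\in M_n(P)$.
\end{lem}

\begin{proof}
The ordered monomials in any basis of $\F^1/\F^2$ form a $P[\hbar]$-basis of
the Weyl algebra. Hence each element of $M$ has a unique expansion
$\sum\tilde u^\alpha a_{\alpha\beta}\,g(\tilde u)^\beta$ with
$a_{\alpha\beta}\in M_n(P)$. The $\tilde u_j$ commute with each other, as do
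the $g(\tilde u_j)$; so $I$ consists of the elements with $a_{00}=0$. Thus
$M_n(P)\to M/I$ is an isomorphism of filtered modules. The same argument
applies to $g(M_n(P))\to M/I$, and comparing the two defines $\bar g$.

The subgroup $I$ is stable under left multiplication by $M_n(P)$ and right
multiplication by $g(M_n(P))$. Therefore
$g(a)g(b)\equiv\bar g(a)g(b)\equiv\bar g(a)\bar g(b)$ modulo $I$, and $\bar g$
is multiplicative.
\end{proof}

For $H\in P[1/p][y]$ put
$v_H:=\sum_i(\partial_{t_i}H\,\partial_{u_i}-\partial_{u_i}H\,\partial_{t_i})$.

\begin{prop} \label{prop:gen}
Let $H=c\mu^e/e$, where $c\in P$, $e\geq 1$ and $\mu$ is a monomial in $y$. Let
$d:=\deg(\mu^e)\geq 2$. In each case below there is an element of
$\opn{Aut}_n(P)$ whose classical limit sends $y$ to $y+v_H(y)$ modulo the
indicated ideal.
\begin{enumerate}
\item $d\geq 3$; modulo $(y)^d$.
\item $d=2$, and $H$ involves only $t$ or only $u$; modulo $(y)^2$.
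\item $d=2$, and $c$ is in the Jacobson radical of $P$; modulo $(y)^2+(c^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Step 1. For $j\geq 2$ let $A_{j,c}:=S_f$, where $f=1+ct^{j-1}$. So
$A_{j,c}(q)=cq^j/j+\cdots$. Define admissible series
\[ B_c(x_1,x_2):=A_{2,c}(x_1+x_2)-A_{2,c}(x_1)-A_{2,c}(x_2) \]
and
\[ D(x_1,x_2,x_3):=\sum_{J\subset\{1,2,3\}}(-1)^{3-|J|}\,
A_{3,1/2}\Bigl(\sum_{j\in J}x_j\Bigr) . \]
Here we have used $p\neq 2$. Both series vanish when any one argument is zero.
Hence
\[ B_c=x_1x_2(c+\cdots), \qquad D=x_1x_2x_3(1+\cdots) , \]
the dots denoting terms of positive order.

\medskip\noindent
Step 2. Introduce auxiliary position coordinates $\tau_1,\ldots,\tau_n$ and
$\theta_1,\ldots,\theta_n$. Write $\mu(q,\theta)=x_1\cdots x_r$, each $x_j$
being some $q_i$ or $\theta_i$. Put $l:=r$ if $e\geq 2$, and $l:=r-1$ if $e=1$.
Let $z_1:=x_1$, and introduce further position coordinates $z_j,z_j^*$ for
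$2\leq j\leq l$. Define
\[ S_1:=\sum_{j=2}^{l}\bigl(B_1(z_j^*,z_j)-D(z_j^*,z_{j-1},x_j)\bigr)+R , \]
where $R:=A_{e,c}(z_l)$ if $e\geq 2$, and $R:=B_c(z_l,x_r)$ if $e=1$.

The Hessian of $S_1$ in the variables $z_j,z_j^*$ ($j\geq 2$) is invertible. So
there is a unique formal critical point with respect to them; let
$\tilde H(q,\theta)$ be the critical value. The equations
$\partial_{z_j^*}S_1=0$ give $z_j=x_1\cdots x_j(1+\cdots)$. The equations
$\partial_{z_j}S_1=0$ then show, by descending induction, that $z_j^*$ has
order at least $d-j$. So the $j$-th summand of $S_1$ has order greater than
$d$, and
\[ \tilde H(q,\theta)=H(q,\theta)+(\text{terms of order}>d) . \]

\medskip\noindent
Step 3. Let $S:=\sum_iB_1(\tau_i,\theta_i)+S_1$, which is admissible. Denote
the auxiliary positions collectively by $w$, and their conjugate coordinates by
$\zeta$. Choose an automorphism $g$ whose classical limit is the map
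(\ref{eqn:shear}) for $S$, followed by the map (\ref{eqn:linear}) that adds
$\tau$ to $q$. Marking the image point by primes, we have
\begin{equation} \label{eqn:big}
q'=q+\tau,\quad \xi'=\xi+\partial_qS,\quad
\zeta'_\tau=\zeta_\tau+\partial_\tau S-\xi',\quad
\zeta'_x=\zeta_x+\partial_xS
\end{equation}
for $x=\theta,z,z^*$.

The hypothesis of Lemma \ref{lem:reduce} says that the linearization of
(\ref{eqn:big}) is uniquely solvable over $P$, given $\zeta$, $\zeta'$ and
either $(q,\xi)$ or $(q',\xi')$. In case (1) the quadratic part of $S$ is
$\sum\tau_i\theta_i+\sum z_j^*z_j+Q$, where $Q=0$ if $l=1$, and $Q$ is $0$,
$cz_l^2/2$ or $cz_lx_r$ if $l\geq 2$. The equation for $\zeta'_{z^*}$
determines $z$. Those for $\zeta'_\theta$, $q'$, $\xi'$ and $\zeta'_\tau$ then
determine everything but $z^*$, which is given by the equation for $\zeta'_z$.
If $d=2$ there are no variables $z,z^*$, and the quadratic part is
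$\sum\tau_i\theta_i+H(q,\theta)$. In case (2) the system is again triangular.
In case (3) it is triangular modulo $c$, hence invertible.

So we obtain $\bar g$. Its classical limit sends $(q,\xi)$ to $(q',\xi')$,
subject to (\ref{eqn:big}) with $\zeta=\zeta'=0$. After eliminating $z$ and
$z^*$ these equations become
\[ q'=q+\tau,\quad \xi'=\xi+\partial_q\tilde H,\quad
\theta_i(1+\cdots)=\xi'_i,\quad
\tau_i(1+\cdots)=-\partial_{\theta_i}\tilde H . \]
Therefore $q'=q-\partial_\xi H(q,\xi)$ and $\xi'=\xi+\partial_qH(q,\xi)$ to the
stated accuracy. The same then holds in the coordinates $(t,u)$.
\end{proof}

\section{Lifting Symplectomorphisms} \label{sec:lift}

Let $V_\delta(P)$ be the module of vector fields that preserve the constant
form $\sum\d u_i\wedge\d t_i$, and whose coefficients are homogeneous
polynomials of degree $\delta$ over $P$. By (\ref{eqn:closed}), each of its
elements is a sum of fields $v_H$ with $H=c\mu^e/e$ of degree $\delta+1$. We
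regard polynomials in $y$ as elements of $M:=M_n(P)$ by writing $t$ to the left
of $u$.

\begin{lem} \label{lem:lead}
Let $m,\delta\geq 0$ with $2m+\delta\geq 2$, and let $v\in V_\delta(P)$. There
is $g\in\opn{Aut}_n(P)$ such that
\[ g(y_i)=y_i+\hbar^m(v(y_i)+r_i), \qquad
r_i\in(\F^{\delta+1}+\hbar M)\cap\F^\delta . \]
\end{lem}

\begin{proof}
We first achieve the weaker condition $r_i\in\F^{\delta+1}+\hbar M$. Leading
terms add under composition, so we may take $v=v_H$ with $H=c\mu^e/e$. For
$m=0$ use Proposition \ref{prop:gen}(1). For $\delta=0$ use the automorphisms
$t_i\mapsto t_i+_Gc\hbar^m$ and $s_i\mapsto(1+c\hbar^m)s_i$. For
$m,\delta\geq 1$, apply Proposition \ref{prop:gen} to $aH$ over the ring
$P[[a]]$. This gives $g_a$, with specialization $g_0$ at $a=0$. Then
$g_ag_0^{-1}$ sends $y_i$ to $y_i+a(v(y_i)+r_i)$ with
$r_i\in\F^{\delta+1}+(\hbar,a)$. Now pass to the quotient by the central
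element $a-\hbar^m$.

Put $N:=2m+\delta$. Suppose that some $g(y_i)-y_i$ is not in $\F^N$. Among the
monomials $\hbar^{m'}y^\gamma$ of weight less than $N$ that occur in these
differences, consider those for which $(m',\delta'):=(m',|\gamma|)$ is
lexicographically least. Necessarily $m'>m$. We can write
\[ g(y_i)\equiv y_i+\hbar^{m'}a_i \mod \F^N+\hbar^{m'+1}M , \]
where $a_i=v'(y_i)+(\text{terms of degree}>\delta')$ and $v'$ is homogeneous.
Apply $g$ to $\{y_i,y_j\}$. Modulo $\F^{N-1}+\hbar^{m'+1}M$ we get
\[ \hbar^{m'}\bigl(\{a_i,y_j\}+\{y_i,a_j\}\bigr)\equiv
\hbar^{m'}\sum_la_l\,\partial_{y_l}\{y_i,y_j\} . \]
The terms of degree $\delta'-1$ in $y$ have weight less than $N-1$, and there
are none on the right. This says $v'\in V_{\delta'}(P)$.

Compose $g$ with an automorphism satisfying the weaker condition for
$(m',-v')$. This leaves $g$ unchanged modulo $\hbar^{m+1}$, and it increases
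$(m',\delta')$. There are only finitely many pairs with $2m'+\delta'<N$, so the
procedure stops.
\end{proof}

For $m\geq 1$ let $K^m(P)\subset\opn{Aut}_n(P)$ be the subgroup of
automorphisms congruent to $1$ modulo $\hbar^m$. If $g\in K^m(P)$, then
$\hbar^{-m}(g-1)$ reduces to a derivation of $P[[y]]$ that preserves
$\omega_G$. Contraction with $\omega_G$ gives a homomorphism
$K^m(P)\to Z^1(P)$, with kernel $K^{m+1}(P)$.

\begin{thm} \label{thm:lift}
\begin{enumerate}
\item The map $K^m(P)/K^{m+1}(P)\to Z^1(P)$ is bijective.
\item Every $P$-algebra automorphism of $P[[y]]$ that preserves $(y)$ and
$\omega_G$ is the classical limit of an element of $\opn{Aut}_n(P)$.
\item If $P$ is local, every element of $\opn{Sp}_{2n}(P)$ is the linear part
of such an automorphism.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The lowest term of a derivation preserving $\omega_G$ lies in some
$V_\delta(P)$. Realize it by Lemma \ref{lem:lead}, subtract, and repeat. The
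automorphism used in degree $\delta$ moves the generators by elements of
$\F^{2m+\delta}$, so the infinite product converges.

\medskip\noindent
(3) Over a local ring the symplectic group is generated by the two unipotent
subgroups of the block decomposition $(t,u)$. These are realized by Proposition
\ref{prop:gen}(2).

\medskip\noindent
(2) Suppose first that the linear part is a product of block unipotent
matrices. Then we may assume it is the identity. The lowest term of the
deviation from the identity lies in some $V_\delta(P)$ with $\delta\geq 2$, and
we argue as in (1), with $m=0$.

In general this produces lifts $g_i$ over the members $\opn{Spec}P_{f_i}$ of a
finite covering of $\opn{Spec}P$. The elements $g_i^{-1}g_j$ form a \v{C}ech
cocycle with values in $K^1$. By (1) and (\ref{eqn:closed}), the presheaf
$K^m/K^{m+1}$ is a product of copies of the structure sheaf, so its first
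\v{C}ech cohomology vanishes. Hence the $g_i$ can be corrected by elements of
$K^1,K^2,\ldots$ in turn. In the limit they agree on overlaps, and they glue
coefficient by coefficient.
\end{proof}

By a {\em chart} for a symplectic form $\omega$ on $P[[y]]$ we mean a system of
coordinates in the ideal $(y)$ in which $\omega=\omega_G$.

\begin{cor} \label{cor:descend}
Let $P\to P'$ be a homomorphism of $p$-torsion-free $W$-algebras which is
injective, and injective modulo $p$. Assume $P'$ is local. Let $\omega$ be a
symplectic form on $P[[y]]$ whose lowest term is $\sum\d u_i\wedge\d t_i$. If
$\omega$ has a chart over $P'$, then it has one over $P$.
\end{cor}

\begin{proof}
Let $\beta$ be the lowest term of $\omega-\omega_G$, of degree $d\geq 3$. Over
$P'$ there is a formal map $h$, fixing the origin, with $h^*\omega_G=\omega$.
We may compose $h$ with any map preserving $\omega_G$. So by Theorem
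\ref{thm:lift}(3) we can assume $h=1+v+\cdots$, where the coefficients of $v$
have degree $\delta\geq 2$. If $\delta<d-1$, comparison of the terms of degree
$\delta+1$ gives $v\in V_\delta(P')$, and we remove $v$ by Lemma
\ref{lem:lead}. We thus reach $\delta=d-1$. Then $\beta$ is the Lie derivative
of $\sum\d u_i\wedge\d t_i$ along $v$, so it is exact over $P'$.

Exactness is a divisibility condition on coefficients, and $P/p^j\to P'/p^j$ is
injective for all $j$. Hence $\beta$ is exact over $P$. Now change coordinates
as in the proof of Proposition \ref{prop:darboux}(2), and iterate.
\end{proof}

\section{Principal Parts and a Vanishing Theorem} \label{sec:jets}

We return to $(X,\omega)$. Cover $X$ by finitely many nonempty affine open sets
$U_i$, each having \'etale coordinates and a symplectic frame. For
$\bi=(i_0,\ldots,i_q)$ put $U_{\bi}:=U_{i_0}\cap\cdots\cap U_{i_q}$. Let
$P_{\bi}$ be the ring of functions on the completion of $U_{\bi}^{q+1}$ along
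the diagonal. Let $J_{\bi}$ be the analogous ring for $U_{\bi}^{q+2}$, whose
last factor will play a special role. Given \'etale coordinates $x$ we have
\[ J_{\bi}=P_{\bi}[[y]], \qquad y=x_{\mathrm{last}}-x_{(0)} . \]
These rings are noetherian, $p$-torsion-free, and complete for the ideal
generated by $p$ and the ideal of the diagonal.

The projections that omit one of the first $q+1$ factors give coface maps
between the rings $J^q:=\prod_{\bi}J_{\bi}$. Their alternating sums make
$J^\bullet$ a complex. The last factor gives an augmentation $C\to J^0$. In the
same way we get a complex $E^\bullet$, where
\[ E^q:=\prod_{\bi}\ \{\text{closed $1$-forms of $J_{\bi}$ relative to
$P_{\bi}$}\} . \]

\begin{thm} \label{thm:vanish}
The complex $J^\bullet$ is a resolution of $C$, and
$\mathrm{H}^2(E^\bullet)=0$.
\end{thm}

\begin{proof}
All terms are $p$-torsion-free and $p$-adically complete. By successive
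approximation it suffices to prove both assertions modulo $p$. We indicate
reduction modulo $p$ by a bar.

\medskip\noindent
Step 1. Write $\mcal{O}:=\mcal{O}_{X_k}$, and let $\mcal{O}_r\subset\mcal{O}$
be the subsheaf of $p^r$-th powers. Replacing $U_{\bi}$ by $U_{\bi}\cap V$, for
a variable open set $V$, turns $\bar J^\bullet$ into a complex of sheaves
$\mcal{J}^\bullet$. We view it as a complex of $\mcal{O}$-modules through the
last factor. Over $U_j$ the augmented complex $\mcal{O}\to\mcal{J}^\bullet$ has
an $\mcal{O}$-linear contracting homotopy: append $j$ to the multi-index, and
set the corresponding factor equal to the last one.

Let $\mcal{J}_r^q\subset\mcal{J}^q$ be the closed subring generated by the
functions of the first $q+1$ factors and by $\mcal{O}_r$. In coordinates it is
$\bar P_{\bi}[[y_1^{p^r},\ldots,y_{2n}^{p^r}]]$, and so
$\mcal{J}^\bullet=\mcal{J}_r^\bullet\otimes_{\mcal{O}_r}\mcal{O}$. Since
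$\mcal{O}$ is faithfully flat over $\mcal{O}_r$, the complex
$\mcal{J}_r^\bullet$ resolves $\mcal{O}_r$.

Now let $\mcal{F}$ be a locally free $\mcal{O}_r$-module of finite rank. It is
resolved by $\mcal{J}_r^\bullet\otimes_{\mcal{O}_r}\mcal{F}$. The terms of this
resolution are acyclic, being direct images from affine open sets of inverse
limits of coherent sheaves with surjective transitions. As $X_k$ is affine, the
complex of global sections $L^\bullet(\mcal{F})$ is a resolution of
$\Gamma(X_k,\mcal{F})$. The case $r=0$, $\mcal{F}=\mcal{O}$ is our first
assertion.

\medskip\noindent
Step 2. Let $\mcal{Z}_0:=\Omega^1_{X_k}$, and let $\mcal{Z}_{r+1}$ be the sheaf
of closed $1$-forms that the Cartier operator sends into $\mcal{Z}_r$. These
sheaves decrease with $r$, they commute with \'etale localization, and
$\mcal{Z}_r$ is locally free over $\mcal{O}_r$ \cite[0.2.2]{Il}. For a
polynomial ring $k[y]$ the Cartier operator maps the forms of multidegree
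$p\gamma$ bijectively onto those of multidegree $\gamma$, and kills the closed
forms of the other multidegrees. So the component of $\mcal{Z}_r(k[y])$ of
multidegree $\gamma$ consists of all $1$-forms if $p^r$ divides $\gamma$, and
it is $k\cdot\bar\epsilon_\gamma$ otherwise.

The $\bi$-component of $L^q(\mcal{Z}_r)$ is the $(y)$-adic completion of
$\bar P_{\bi}\otimes_k\mcal{Z}_r(k[x_{\mathrm{last}}])$. The space
$\mcal{Z}_r(k[x])$ is stable under translation by all $k$-points, and hence
under the universal translation. So we may replace $x_{\mathrm{last}}$ by $y$.
Comparing with (\ref{eqn:closed}) we find
\[ \bar E^q=\bigcap_rL^q(\mcal{Z}_r) . \]
Moreover the inverse system $\{L^q(\mcal{Z}_r)\}_r$ is a product, over $\bi$
and $\gamma$, of eventually constant systems; so its $\lim^1$ is zero. We get
an exact sequence of complexes
\[ 0\to\bar E^\bullet\to\prod_rL^\bullet(\mcal{Z}_r)\to
\prod_rL^\bullet(\mcal{Z}_r)\to 0 . \]
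By Step 1 the two products have cohomology only in degree $0$. Hence
$\mathrm{H}^2(\bar E^\bullet)=0$.
\end{proof}

\section{The Global Quantization} \label{sec:global}

Assume now that $\omega$ is of type $\bb$ at a point $x\in X(W)$. Pulling
$\omega$ back from the last factor gives a relative symplectic form on each
$J_{\bi}$.

\begin{lem} \label{lem:charts}
For each $i$, the form on $J_i$ has a chart over
$P_i=\Gamma(U_i,\mcal{O}_X)$.
\end{lem}

\begin{proof}
The symplectic frame allows us to normalize the lowest term as in Corollary
\ref{cor:descend}. Say $x$ lies in $U_0$, and let $P'$ be the completed local
ring of $X$ at $x$. By Proposition \ref{prop:darboux} we have $P'=W[[t,u]]$
with $\omega=\omega_G$. The completed base change of $J_0$ to $P'$ is
$W[[t,u,t',u']]$, and the functions $t'_j-_Gt_j$ and $(1+u'_j)/(1+u_j)-1$ are a
chart on it. Since $X_k$ is integral, Corollary \ref{cor:descend} applies to
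$P_0\to P'$. So $J_0$ has a chart.

For any other $i$, take for $P'$ the localization of
$\Gamma(U_0\cap U_i,\mcal{O}_X)$ at the prime ideal $(p)$. The chart just found
gives a chart over $P'$, and Corollary \ref{cor:descend} applies to
$P_i\to P'$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Step 1. As a module, $M_n(P_{\bi})$ is a product of copies of the adic ring
$P_{\bi}$; give it the product topology. Let $\Gamma_{\bi}$ be its group of
bicontinuous $P_{\bi}[[\hbar]]$-algebra automorphisms. These groups are
functorial for the coface maps, by base change of matrix coefficients. The
group $\Gamma_{\bi}$ contains $\opn{Aut}_n(P_{\bi})$. It also contains the
translations
\[ t_j\mapsto t_j+_Ga_j, \qquad s_j\mapsto(1+c_j)s_j , \]
for $a_j,c_j$ in the ideal of the diagonal. An element of $\Gamma_{\bi}$
congruent to $1$ modulo $\hbar^m$, with $m\geq 1$, preserves the filtration, and
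so belongs to $K^m(P_{\bi})$.

By Lemma \ref{lem:charts} there are isomorphisms $\chi_i:P_i[[t,u]]\to J_i$
taking $\omega_G$ to $\omega$. Over $P_{(i,j)}$ we obtain continuous
automorphisms $h_{ij}:=\chi_i^{-1}\chi_j$ of $P_{(i,j)}[[t,u]]$, where $\chi_i$
is pulled back from the first factor and $\chi_j$ from the second. They
preserve $\omega_G$, and $h_{ij}h_{jl}=h_{il}$ over $P_{(i,j,l)}$. The constant
terms of $h_{ij}(t)$ and $h_{ij}(u)$ lie in the ideal of the diagonal. So
$h_{ij}$ is the product of a translation and an automorphism fixing the origin.
By Theorem \ref{thm:lift}(2) it has a lift $g_{ij}\in\Gamma_{(i,j)}$.

\medskip\noindent
Step 2. Suppose that all the elements $c_{ijl}:=g_{ij}g_{jl}g_{il}^{-1}$ lie in
$K^m$; this holds for $m=1$. Theorem \ref{thm:lift}(1) and the chart of the
first factor give an identification
\[ \prod_{\bi}K^m(P_{\bi})/K^{m+1}(P_{\bi})\cong E^q . \]
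Conjugation by $g_{ij}$ acts on $K^m/K^{m+1}$ through $h_{ij}$. Therefore the
identity
\[ c_{ijl}\,c_{ilr}=(g_{ij}\,c_{jlr}\,g_{ij}^{-1})\,c_{ijr} \]
says that the image of $c$ in $E^2$ is a cocycle. By Theorem \ref{thm:vanish}
it is a coboundary. So after multiplying the $g_{ij}$ by elements of $K^m$ we
get $c_{ijl}\in K^{m+1}$. These corrections converge $\hbar$-adically, and in
the limit $g_{ij}g_{jl}=g_{il}$.

\medskip\noindent
Step 3. Put $M^q:=\prod_{\bi}M_n(P_{\bi})$. Define coface maps by base change,
followed by $g_{i_0i_1}$ in the case of the $0$-th coface. By Step 2 they
satisfy the coface identities. Thus $M^\bullet$ is a complex of
$\hbar$-torsion-free, $\hbar$-adically complete modules, and the charts
identify $M^\bullet/\hbar M^\bullet$ with $J^\bullet$.

Let $A:=\mathrm{H}^0(M^\bullet)$. It is the equalizer of two algebra
homomorphisms, so it is a $W[[\hbar]]$-algebra, complete and without
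$\hbar$-torsion. Since $\mathrm{H}^1(J^\bullet)=0$, successive approximation
gives $\mathrm{H}^1(M^\bullet)=0$. Hence
$A/\hbar A=\mathrm{H}^0(J^\bullet)=C$. The commutator of $A$ induces the
bracket of $\omega$, because the embedding $C\to J^0$ is Poisson.

Finally, $C$ is the $p$-adic completion of a free $W$-module, with a basis
containing $1$, and each $A/\hbar^mA$ is $p$-adically complete. Lifting the
basis to $A$ gives a $W[[\hbar]]$-linear isomorphism $C[[\hbar]]\cong A$ that
preserves $1$. The product of $A$ is the required $\star$.
\end{proof}

\section{Forms of Geometric Origin} \label{sec:geom}

Let $Y$ be a smooth proper $W$-scheme, and assume $p\geq 5$. Put
$\opn{Fil}^i:=\mathrm{H}^2(Y,\Omega_Y^{\geq i})$, so that $\opn{Fil}^0$ is the
second de Rham cohomology. We use the following theorem of Fontaine and Messing
\cite[II.2]{FM}; see also \cite[Chapter II]{Ka}. There are $\sigma$-linear
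divided Frobenius maps $\phi_i:\opn{Fil}^i\to\opn{Fil}^0$, for $i=0,1,2$, and
\begin{equation} \label{eqn:FM}
\opn{Fil}^0=\phi_0(\opn{Fil}^0)+\phi_1(\opn{Fil}^1)+\phi_2(\opn{Fil}^2) .
\end{equation}
After restriction to an affine open formal subscheme with a Frobenius lift
$\phi$, the map $\phi_i$ is the one induced by $p^{-i}\phi$.

\begin{prop} \label{prop:proper}
If $\mathrm{H}^0(Y,\Omega_Y^2)=W\psi$, then there is a sequence $\bb$ such that
$\psi$ is of type $\bb$ at every point of $Y(W)$.
\end{prop}

\begin{proof}
The form $\psi$ is closed, since this holds on the generic fiber. So
$\opn{Fil}^2=W\psi$. Let $a_1\in\opn{Fil}^0$ be the class of $\psi$. Using
(\ref{eqn:FM}), write recursively
\[ a_i=c_i\,\phi_2(\psi)+\phi_1(a_i')+\phi_0(a_i''), \qquad
a_{i+1}:=a_i'+p\,a_i''\in\opn{Fil}^0 , \]
with $c_i\in W$. Put $b_i:=\sigma^{i-1}(c_i)$.

Given a point of $Y(W)$, choose \'etale coordinates $y$ vanishing there, and
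the Frobenius lift $y_j\mapsto y_j^p$. Let $\rho$ be the restriction from
$\opn{Fil}^0$ to the second de Rham cohomology of $W[[y]]$. The operator
$\Phi:=p^{-1}\phi$ acts on this cohomology, because it preserves integral
$1$-forms. We have
\[ \rho(a_i)=c_i\,[p^{-2}\phi(\psi)]+\Phi(\rho(a_{i+1})) , \]
and therefore
\[ [\psi]=\sum_{i=1}^Nb_i\,[p^{-i-1}\phi^i(\psi)]+\Phi^N(\rho(a_{N+1})) . \]
The last class is represented by a form of order at least $p^N$. As $N$ is
arbitrary, $T(\psi)$ is exact in every degree.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:main}}]
Choose $x\in U(W)$. The completion of $U$ at $x$ is that of $X$ at its image,
so by Theorem \ref{thm:main} it is enough to find a type for $\omega$ at $x$.

In case (1) we rescale $f_j$ and translate $g_j$, so that $f_j(x)=1$ and
$g_j(x)=0$. By Honda's theorem the formal completion of the group, with the
differential $\eta$, is isomorphic to $(G,\d\ell)$ for some $\bb$. Thus
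$\omega$ is a sum of symbols. In case (2) take $\bb$ from Proposition
\ref{prop:proper}. Each $g_j^*(\psi)$ has type $\bb$ by Proposition
\ref{prop:darboux}(1), and the condition is $\Z_p$-linear.
\end{proof}

\section{Complements and Remarks}

\begin{exa}
Let $E\subset\mathbf{P}^2_W$ be a smooth cubic, with affine equation $F(x,y)=0$
monic of degree $3$ in $y$. Its complement $S$ carries the symplectic form
$\d y\wedge\d x/F$. On an \'etale chart where $F=\prod_j(y-y_j(x))$ has
distinct roots, partial fractions give
\[ \frac{\d y\wedge\d x}{F}=
\sum_j\dlog(y-y_j)\wedge\frac{\d x}{F_y(x,y_j)} . \]
This is case (1) of Corollary \ref{cor:main} for the group $E$. So the
corollary applies to the affine open subsets of the Hilbert schemes of points
of $S$, and to every affine symplectic formal scheme with connected special
fiber that shares a symplectic \'etale chart with one of them.
\end{exa}

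\begin{rem} \label{rem:height}
Take $b_h=1$ for some $h\geq 2$, and $b_i=0$ otherwise. Then
$\ell=\sum_jt^{p^{hj}}/p^j$, and $G$ has height $h$. The coefficient of
$(u_1t_1)^{p^h}$ in $\omega_G$ is $\pm p^{h-1}\dlog u_1\wedge\dlog t_1$, so
$\omega_G$ is not exact. Its reduction is killed by the Cartier operator, so it
is not a sum of forms $\dlog f\wedge\dlog g$ either.
\end{rem}

\begin{rem}
Theorem \ref{thm:main} does not characterize the quantizable forms. If $\omega$
has a type, then the Cartier operator sends its reduction to a constant
multiple of itself. The product of an exact and a logarithmic symplectic scheme
violates this, although it is quantizable. Nor does our method apply to
degenerate Poisson structures, or to $p=2$, which is excluded by Step 1 in the
proof of Proposition \ref{prop:gen}.
\end{rem}

\begin{que}
Can the lifts in Theorem \ref{thm:lift}(2) be chosen canonically up to inner
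automorphisms? This should lead to quantizations by algebroid stacks when $X$
is not affine.
\end{que}

\end{document}
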